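\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of approximation with no critical points]
{A short proof of uniform approximation by smooth mappings
with no critical points on Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azagra and Cepedello Boiso showed that a continuous mapping from an
open subset of a separable infinite-dimensional Hilbert space into
$\mathbb{R}^m$ can be approximated, within any continuous positive
error, by a $C^\infty$ mapping with no critical points. We give a
short proof based on the implicit function theorem. No critical set
has to be studied and no deleting diffeomorphism is used. We thicken
the domain in $m$ new directions, which makes the problem trivial, and
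we write down a diffeomorphism of the domain onto its thickening that
moves points very little. The proof applies without change when
$\mathbb{R}^m$ is replaced by any separable Hilbert space.
\end{abstract}

\maketitle

\section{Introduction and main results}

A point $x$ is {\em critical} for a smooth mapping $f$ if $df(x)$ is
not surjective. In finite dimensions the critical values of a
$C^\infty$ mapping form a null set, by the Morse-Sard theorem
\cite{Sard}. Smale \cite{Smale} found a counterpart of this for
Fredholm mappings, but Kupka \cite{Kupka} showed that the critical
values of a real $C^\infty$ function on $\ell_2$ may fill an interval.
It is therefore natural to ask only for approximations with few
critical values, as Eells and McAlpin did in \cite{EM}.

Azagra and Cepedello Boiso \cite{AC} discovered that, for mappings
from an open subset of $\ell_2$ into $\mathbb{R}^m$, the approximation
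need have no critical points at all. Their proof has two stages. They
first design a perturbed partition of unity and show, by an analysis
of the signs in its derivative, that it yields an approximation with a
locally compact critical set. They then remove this set by means of
West's theorem \cite{West} on the diffeomorphic excision of closed
locally compact sets.

The result has since been extended in several directions. H\'ajek and
Johanis \cite{HJ} treated real functions on separable spaces that
contain $c_0$ and have a smooth bump, by a method which does not apply
to Hilbert space. Azagra and Jim\'enez-Sevilla \cite{AJ} treated real
functions on spaces with separable dual. Azagra, Dobrowolski and
Garc\'{\i}a-Bravo \cite{ADG} allowed infinite-dimensional targets, and
Wang \cite{Wang} has recently deduced real-analytic versions from the
smooth ones. The proofs in \cite{AJ} and \cite{ADG} keep the two
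stages of \cite{AC}: a critical set is first confined and then
deleted.

In this paper we give a proof that needs neither stage. All spaces
are real, and derivatives are taken in the sense of Fr\'echet.

\begin{thm}\label{main}
Let $X$ be a separable infinite-dimensional Hilbert space, let
$U\subseteq X$ be open, and let $Y$ be $\mathbb{R}^m$ or, more
generally, any nonzero separable Hilbert space. Given continuous
mappings $f:U\longrightarrow Y$ and
$\varepsilon:U\longrightarrow(0,\infty)$, there is a $C^\infty$
mapping $\psi:U\longrightarrow Y$ such that, at every $x\in U$,
$$
\|\psi(x)-f(x)\|\leq\varepsilon(x)
\quad\text{and}\quad
d\psi(x):X\longrightarrow Y\ \text{ is surjective.}
$$
\end{thm}

For $Y=\mathbb{R}^m$ this is the main theorem of \cite{AC}. The case
of an infinite-dimensional $Y$ is due to \cite{ADG}, and here it
requires no extra work. The proof, given in Section 2, uses the
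Lindel\"of property of $U$ and the implicit function theorem for one
scalar equation. It does not even presuppose smooth partitions of
unity, since it produces the one that it needs.

The closest precedent that we know for the method lies in
infinite-dimensional topology. Anderson and Schori \cite{AS} showed
that a manifold $M$ modelled on $\mathbb{R}^{\mathbb N}$ is
homeomorphic to $M\times\mathbb{R}^{\mathbb N}$, by switching
coordinates far out in the sequence, at a place that depends on the
point. We borrow that idea. What we add is a way to carry it out
smoothly in Hilbert space: the switches are linear isometries, and the
place of the switch is the solution of an equation which these
isometries preserve. The device of ending the proof by composing with
a diffeomorphism that moves points little comes from \cite{AC}.

As in \cite{AC}, the version for manifolds follows from the open
embedding theorem of Eells and Elworthy \cite{EE}: every separable
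metrizable $C^\infty$ manifold modelled on $X$ is $C^\infty$
diffeomorphic to an open subset of $X$. That theorem plays no part in
the proof of Theorem \ref{main}.

\begin{thm}\label{manifolds}
Theorem \ref{main} remains true when $U$ is replaced by a separable
metrizable $C^\infty$ manifold $M$ modelled on $X$.
\end{thm}

\begin{proof}
Take a $C^\infty$ diffeomorphism $e$ of an open set $U\subseteq X$
onto $M$. If $\psi$ is given by Theorem \ref{main} for $f\circ e$ and
$\varepsilon\circ e$, then $\psi\circ e^{-1}$ is as required.
\end{proof}

The other consequences drawn in \cite[Section 1]{AC} use only the
statements of these two theorems. They include the separation of
disjoint closed sets by a level set of a smooth function with no
critical points, and the failure of Rolle's theorem on every open set.

\section{Proof of the main result}

Let $g$ be any smooth approximation of $f$. If we had a spare variable
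$w\in Y$, the mapping $(w,x)\mapsto g(x)+w$ would have no critical
points, and it would stay close to $f(x)$ for small $w$. So it is
enough to find a diffeomorphism, close to the inclusion, from $U$ onto
a thin neighborhood of $U$ in $Y\oplus X$. We will obtain the spare
variable from a remote coordinate of $x$.

Let $Z$ be the Hilbert space of all sequences
$$
z=(z_0;\,z_1,z_2,\dots),\qquad z_i\in Y,\qquad
\|z\|^2=\sum_{i=0}^{\infty}\|z_i\|^2<\infty .
$$
Its subspace $\{z_0=0\}$ is a separable infinite-dimensional Hilbert
space, so we may assume that it is $X$. Thus $Z=Y\oplus X$, with
orthogonal projections
$$
Pz=(0;\,z_1,z_2,\dots)\in X,\qquad Qz=z_0\in Y .
$$
A vector is {\em finitely supported} if only finitely many of its
coordinates are nonzero. Such vectors are dense in $X$. The symbol
$B(y,r)$ always denotes an open ball of $Z$.

\begin{prop}\label{thickening}
Let $B_j=B(y_j,r_j)$, $j\in\mathbb{N}$, be balls, not necessarily
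distinct, whose centers are finitely supported vectors of $X$. Put
$W=\bigcup_j B_j$ and $U=W\cap X$. Then there exist
\begin{itemize}
\item[(a)] a locally finite $C^\infty$ partition of unity
$(\varphi_j)$ on $W$, with $\varphi_j=0$ outside $B_j$;
\item[(b)] a $C^\infty$ diffeomorphism $h$ of $U$ onto $W$ such that,
for every $x\in U$, one of the balls $B_j$ contains both $x$ and
$h(x)$.
\end{itemize}
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\medskip
\begin{center}
{\bf Proof of Theorem \ref{main}}
\end{center}

We may suppose that $U\neq\emptyset$. For each $a\in U$ choose
$0<r\leq\varepsilon(a)/8$ so small that $X\cap B(a,2r)\subseteq U$
and, on this set, $\|f-f(a)\|\leq\varepsilon(a)/16$ and
$|\varepsilon-\varepsilon(a)|\leq\varepsilon(a)/3$. Choose also a
finitely supported $y\in X$ with $\|y-a\|<r$, so that
$a\in B(y,r)\subseteq B(a,2r)$. By the Lindel\"of property, a sequence
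$B_j=B(y_j,r_j)$ of these balls covers $U$. Then $U=W\cap X$, where
$W=\bigcup_jB_j$, and for all $x,x'\in X\cap B_j$ we have
\begin{equation}\label{small}
r_j\leq\frac{\varepsilon(x)}{4},\qquad
\|f(x')-f(x)\|\leq\frac{\varepsilon(x)}{4},\qquad
\varepsilon(x')\leq 2\varepsilon(x).
\end{equation}

Take $(\varphi_j)$ and $h$ from Proposition \ref{thickening}. The
mapping $g=\sum_j\varphi_j\,f(y_j)$ is $C^\infty$ on $U$, and
\eqref{small} gives $\|g-f\|\leq\varepsilon/4$ on $U$. Since
$\|z-y_j\|^2=\|Pz-y_j\|^2+\|Qz\|^2$,
\begin{equation}\label{projections}
z\in B_j\quad\text{implies}\quad Pz\in X\cap B_j
\ \text{ and }\ \|Qz\|<r_j .
\end{equation}
In particular $P(W)\subseteq U$, and we may define $C^\infty$ mappings
$G:W\longrightarrow Y$ and $\psi:U\longrightarrow Y$ by
$$
G(z)=g(Pz)+Qz,\qquad \psi=G\circ h .
$$
For every $z\in W$ and $w\in Y$, the operator $dG(z)$ sends
$(w;0,0,\dots)$ to $w$, so it is surjective. As
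$dh(x):X\longrightarrow Z$ is an isomorphism,
$d\psi(x)=dG(h(x))\circ dh(x)$ is surjective for every $x\in U$.

Finally, given $x\in U$, pick $j$ with $x,h(x)\in B_j$ and put
$x'=Ph(x)$. By \eqref{projections} and \eqref{small},
\begin{align*}
\|\psi(x)-f(x)\|
&\leq\|g(x')-f(x')\|+\|f(x')-f(x)\|+\|Qh(x)\|\\
&\leq\frac{\varepsilon(x')}{4}+\frac{\varepsilon(x)}{4}+r_j
\leq\varepsilon(x).
\end{align*}
This proves the theorem. \qed

\medskip
\begin{center}
{\bf Proof of Proposition \ref{thickening}}
\end{center}

We start with a path of isometries which, at an integer time $k$,
moves the $k$-th coordinate to position $0$ and closes the gap.

\begin{fact}\label{path}
There are surjective linear isometries $R_t:X\longrightarrow Z$,
$t\geq1$, such that
\begin{itemize}
\item[(i)] $t\mapsto R_t$ and $t\mapsto R_t^{-1}$ are $C^\infty$ for
the operator norm;
\item[(ii)] if $k\geq 1$ is an integer, $x\in X$, and $x_i=0$ for all
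$i\geq k$, then $R_tx=x$ for all $t\geq k$.
\end{itemize}
\end{fact}

\begin{proof}
Fix a $C^\infty$ function $\alpha:[0,1]\longrightarrow[0,\pi/2]$ equal
to $0$ near $0$ and to $\pi/2$ near $1$. For $t\geq1$ let $n$ be the
integer part of $t$, write $c=\cos\alpha(t-n)$ and
$s=\sin\alpha(t-n)$, and set
$$
R_tx=\bigl(cx_n+sx_{n+1};\ x_1,\dots,x_{n-1},\ sx_n-cx_{n+1},\
-x_{n+2},\,-x_{n+3},\dots\bigr).
$$
This applies an orthogonal $2\times2$ matrix to the pair
$(x_n,x_{n+1})$, changes some signs and renumbers the coordinates.
Hence $R_t$ is an isometry of $X$ onto $Z$, and (ii) can be read off
from the formula. On $(n,n+1)$ the operator $R_t$ is an affine function
of $(c,s)$, so it is smooth in $t$. For $t\geq 1$ close to an integer
$k$, on either side, the formula reduces to
$$
R_tx=(x_k;\ x_1,\dots,x_{k-1},\,-x_{k+1},\,-x_{k+2},\dots),
$$
which does not depend on $t$. Thus $t\mapsto R_t$ is $C^\infty$, and so
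is $t\mapsto R_t^{-1}=R_t^{*}$.
\end{proof}

Choose integers $1\leq n_1<n_2<\cdots$ such that all the coordinates
of $y_j$ with index at least $n_j$ vanish. Let $\theta(u)=ue^{-1/u}$
for $u>0$ and $\theta(u)=0$ for $u\leq0$. This function is $C^\infty$,
it has positive derivative on $(0,\infty)$, and it tends to $\infty$
as $u\to\infty$. For $(z,t)\in Z\times\mathbb{R}$ define
$$
F_j(z,t)=\theta(t-n_j)\,\theta\bigl(r_j^2-\|z-y_j\|^2\bigr),
\qquad
F(z,t)=\sum_{j=1}^{\infty}F_j(z,t).
$$
Each $F_j$ is nonnegative and $C^\infty$, and $F_j(z,t)>0$ exactly when
$z\in B_j$ and $t>n_j$. For $t$ bounded above only finitely many terms
occur in the sum, so $F$ is $C^\infty$. The key property of these
functions is that
\begin{equation}\label{invariance}
F_j(R_tx,t)=F_j(x,t)
\qquad\text{for all } x\in X,\ t\geq1,\ j\in\mathbb{N}.
\end{equation}
Indeed, if $t\leq n_j$ both sides vanish. If $t>n_j$ then
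$R_ty_j=y_j$ by Fact \ref{path}(ii), and therefore
$\|R_tx-y_j\|=\|R_t(x-y_j)\|=\|x-y_j\|$.

\begin{fact}\label{time}
The equation $F(z,t)=1$ has no solution $t$ if $z\notin W$, and has
exactly one solution $t=\tau(z)$ if $z\in W$. The function $\tau$ is
$C^\infty$ on $W$, and $\tau>1$.
\end{fact}

\begin{proof}
If $z\notin W$ then $F(z,\cdot)=0$. If $z\in W$ then $F(z,\cdot)$ is
nondecreasing, vanishes on $(-\infty,1]$, tends to $\infty$, and has
positive derivative wherever it is positive. So it takes the value $1$
exactly once, at some $\tau(z)>1$, and
$\partial_tF(z,\tau(z))>0$. The implicit function theorem gives a
$C^\infty$ solution near each point of $W$, which must be $\tau$ by
uniqueness.
\end{proof}

To prove (a), put $\varphi_j(z)=F_j(z,\tau(z))$. These functions are
nonnegative and $C^\infty$ on $W$, their sum is $1$, and $\varphi_j$
vanishes outside $B_j$. The family is locally finite because $\tau$ is
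locally bounded and $\varphi_j(z)=0$ whenever $n_j\geq\tau(z)$.

To prove (b), define $C^\infty$ mappings $h:U\longrightarrow Z$ and
$\tilde h:W\longrightarrow X$ by
$$
h(x)=R_{\tau(x)}\,x,\qquad \tilde h(z)=R_{\tau(z)}^{-1}\,z .
$$
Let $x\in U$ and $t=\tau(x)$. By \eqref{invariance},
$F(h(x),t)=F(x,t)=1$. Fact \ref{time} then shows that $h(x)\in W$ and
$\tau(h(x))=t$, whence $\tilde h(h(x))=x$. Conversely, let $z\in W$
and $t=\tau(z)$. By \eqref{invariance} applied to the vector
$\tilde h(z)\in X$, we have $F(\tilde h(z),t)=F(z,t)=1$. So
$\tilde h(z)\in W\cap X=U$ and $\tau(\tilde h(z))=t$, whence
$h(\tilde h(z))=z$. Thus $h$ is a $C^\infty$ diffeomorphism of $U$
onto $W$.

Lastly, for $x\in U$ some term $F_j(x,\tau(x))$ is positive, since the
terms add up to $1$. By \eqref{invariance}, $F_j(h(x),\tau(x))$ is
positive too. Hence $x$ and $h(x)$ both lie in $B_j$. \qed

\begin{rem}
{\em The proof gives a little more than Theorem \ref{main}. The
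mapping $(w,x)\mapsto(g(x)+w,x)$ is a diffeomorphism of $Y\times U$
onto itself, and composing it with $h$ we get $(\psi,P\circ h)$. Hence
$\psi$ is the first component of a $C^\infty$ diffeomorphism of $U$
onto an open subset of $Y\times U$.}
\end{rem}

\begin{rem}
{\em The Hilbert norm enters through the rotations of Fact \ref{path}.
For this reason the argument, as it stands, does not recover the
results of \cite{HJ,AJ,ADG} for other Banach spaces.}
\end{rem}

\end{document}
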